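\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\AG}{\mathrm{AG}}

\title{Norm Forms and Random Spheres for the\\ No-$(k+1)$-in-Line Problem in Higher Dimensions}
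\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_k(n,d)$ be the largest number of points of the grid $[n]^d$ with at most $k$ on any line. The trivial upper bound $kn^{d-1}$ was known to have the right order of magnitude when $k\ge d$, and when $(k,d)=(2,3)$. For $d\ge 2k$ and $d\geq 4$, the best lower bound came from points in convex position and had order $n^{d-2+2/(d+1)}$.

We prove that $f_k(n,d)=\Theta(n^{d-1})$ whenever $d\le k(k+1)/2$. This determines the order of magnitude for all $k\ge\sqrt{2d}$. We also prove that
\[
\frac{kn^{d-1}}{150\,(dn)^{1/\lfloor k/2\rfloor}}\le f_k(n,d)\le kn^{d-1}
\]
for all $n\ge k\ge4$ and all $d\ge 2$, so the exponent tends to $d-1$ as $k\to\infty$, uniformly in the dimension. When $k/\log(dn)\to\infty$, the upper bound is asymptotically tight.

Together with a further construction for small $k$, this improves the known exponent for every pair $d>k\ge3$. All our sets are unions of randomly chosen level sets of a polynomial.
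\end{abstract}

\section{Introduction}

A point set is called a \emph{no-$(k+1)$-in-line set} if every line contains at most $k$ of its points. Dudeney's no-three-in-line problem asks for the largest such subset of the $n\times n$ grid when $k=2$. The answer is at most $2n$. The lower bound $(1.5-o(1))n$ of Hall, Jackson, Sudbery and Wild \cite{HJSW} was improved only very recently, see Prellberg \cite{Prellberg} and the references there. For larger $k$, Kov\'acs, Nagy and Szab\'o \cite{KNS} found $(k-3)n$ points by a randomised algebraic construction. Ghosal, Goenka, Grebennikov, Keevash, Kwan and Pham \cite{GGGKKP} then showed that the maximum is exactly $kn$ for $k\ge3$ and large $n$.

We study the same question in higher dimensions, where even the order of magnitude is open in general. It is the case of lines in a problem of Brass and Knauer \cite{BK}; see also \cite[Section~10.1]{BMP} and \cite{PW}.

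\begin{definition}
For $d\ge2$ and $n\ge k\ge2$, let $f_k(n,d)$ be the largest size of a no-$(k+1)$-in-line subset of the grid $\cG=[n]^d$, where $[n]=\{1,\dots,n\}$.
\end{definition}

The grid is covered by $n^{d-1}$ parallel lines, so
\begin{equation}\label{eq:trivial}
f_k(n,d)\le kn^{d-1}.
\end{equation}
This bound is known to have the right order in the following cases.

\begin{theorem}[\cite{PW,BK,GGGKKP}]\label{thm:oldtight}
Let $k$ and $d$ be fixed.
\begin{enumerate}[label=(\alph*)]
\item (P\'or, Wood) $f_2(n,3)=\Theta(n^2)$.
\item (Brass, Knauer) If $k\ge d$, then $f_k(n,d)=\Theta(n^{d-1})$.
\item (Ghosal et al.) If $k\ge d+1$, then $f_k(n,d)=(1-o(1))kn^{d-1}$.
\end{enumerate}
\end{theorem}

The range $k<d$ behaves differently. There, a random set of $n^{d-1}$ grid points has about $n^{d-k}$ collinear $(k+1)$-tuples through each of its points, which is far too many for deletion or for hypergraph matching methods. The best lower bounds we know of in this range are the following; see the account of Ghosal, Goenka and Keevash \cite[Section~1]{GGK}.

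\begin{theorem}[\cite{Lefmann,GGK,BL}]\label{thm:oldlower}
For fixed $d>k\ge2$, we have
\[
f_k(n,d)=\Omega\big(n^{d-d/k}\big)\qquad\text{and}\qquad f_k(n,d)=\Omega\big(n^{d-2d/(d+1)}\big).
\]
\end{theorem}

The first bound is probabilistic, and Lefmann \cite{Lefmann} obtained it with an additional power of $\log n$. The second comes from lattice points in convex position \cite{BL}, and by a theorem of Andrews \cite{Andrews} such sets cannot give more. It is the stronger of the two when $d\ge2k$, although it does not depend on $k$.

Our first aim is to enlarge the range in which \eqref{eq:trivial} has the right order. We show that $k\ge\sqrt{2d}$ is enough.

\begin{theorem}\label{thm:order}
If $k$ and $d$ are fixed and $d\le k(k+1)/2$, then
\[
f_k(n,d)=\Theta(n^{d-1}).
\]
More precisely, if $d\le r(r+1)/2$ and $n\ge k\ge r$, then $f_k(n,d)\ge\frac12\lfloor k/r\rfloor\, n^{d-1}$.
\end{theorem}

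For example, this settles the order of magnitude in the no-four-in-line problem in dimensions $4$, $5$ and $6$, and in the no-five-in-line problem in dimensions $5$ to $10$.

Our second aim is a bound that stays close to \eqref{eq:trivial} however large the dimension is.

\begin{theorem}\label{thm:free}
For all $d\ge2$ and $n\ge k\ge4$, we have
\[
\frac{kn^{d-1}}{150\,(dn)^{1/\lfloor k/2\rfloor}}\le f_k(n,d)\le kn^{d-1}.
\]
\end{theorem}

Thus $f_4(n,d)=\Omega(n^{d-3/2})$ for every fixed $d$, while the exponent given by Theorem~\ref{thm:oldlower} approaches $d-2$ for each fixed $k$ as $d$ grows. The theorem also gives $f_k(n,d)=\Theta(kn^{d-1})$, with absolute constants, once $k\ge\max\{4,\log(dn)\}$. For slightly larger $k$ we obtain the leading constant.

\begin{theorem}\label{thm:asymp}
Let $0<\varepsilon<1$, $d\ge2$ and $160\,\varepsilon^{-2}\log(dn)\le k\le n$. Then
\[
(1-\varepsilon)kn^{d-1}\le f_k(n,d)\le kn^{d-1}.
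\]
\end{theorem}

Unlike in Theorem~\ref{thm:oldtight}(c), the dimension may here be exponentially large in $k$. For $k\in\{2,3\}$, and for $d$ just above $k(k+1)/2$, we have two more bounds.

\begin{theorem}\label{thm:small}
Let $k\ge2$, $K=k(k+1)/2$ and $d>K$ be fixed.
\begin{enumerate}[label=(\alph*)]
\item We have $f_k(n,d)=\Omega(n^{d-d/K})$.
\item If $k\ge3$, and $h\in\{K-4,K-3\}$ has the same parity as $d$, then $f_k(n,d)=\Omega(n^{d-2d/(d+h)})$.
\end{enumerate}
\end{theorem}

Since $K>k$ and $h\ge2$, Theorems~\ref{thm:order} and \ref{thm:small} improve the exponent of Theorem~\ref{thm:oldlower} for all $d>k\ge3$, and also for $(k,d)=(2,4)$. Table~\ref{tab:summary} shows some cases. We do not determine the exponent when $d>k(k+1)/2$, and we have no improvement for $k=2$ and $d\ge5$.

\begin{table}[!htb]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{cc||ccl}
$k$ & $d$ & previous $\gamma$ & new $\gamma$ & proof\\ \hline\hline
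2 & 4 & $8/5$ & $4/3$ & \S\ref{sec:norm}\\
3 & 4 & $4/3$ & $1$ & \S\ref{sec:norm}\\
3 & 6 & $12/7$ & $1$ & \S\ref{sec:norm}\\
3 & 13 & $13/7$ & $13/8$ & \S\ref{sec:small}\\
4 & 10 & $20/11$ & $1$ & \S\ref{sec:norm}\\
4 & 15 & $15/8$ & $15/11$ & \S\ref{sec:small}\\
4 & 100 & $200/101$ & $3/2$ & \S\ref{sec:spheres}\\
10 & 55 & $55/28$ & $1$ & \S\ref{sec:norm}\\
10 & 100 & $200/101$ & $6/5$ & \S\ref{sec:spheres}
\end{tabular}
\caption{Lower bounds of the form $f_k(n,d)=\Omega(n^{d-\gamma})$. The value $\gamma=1$ is best possible.}
\label{tab:summary}
\end{table}

The scheme behind Theorems~\ref{thm:free} and \ref{thm:asymp} is that of Kov\'acs, Nagy and Szab\'o \cite{KNS}. They take the level sets $xy\equiv c\pmod p$ of one quadratic form for a random set $W$ of values $c$, and they bound the surplus on overfull lines by averaging over $W$. We use the level sets of $x_1^2+\dots+x_d^2$, take $W$ much larger than $k$, and delete whole level sets. The gain is that the $\Theta(n^{2d})$ lines of the grid induce only $O(d^3n^6)$ quadratic polynomials, so the averaging hardly depends on $d$. The use of spheres goes back to Behrend \cite{Behrend}, and the idea of restricting their radii through quadratic progressions to Rankin \cite{Rankin}. Conlon and Wu \cite{CW} used random sets of radii in a similar way in Euclidean Ramsey theory.

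Theorem~\ref{thm:order} combines the anisotropic binary form of P\'or and Wood \cite{PW} with the use of pairwise different degrees by Brass and Knauer \cite{BK} and by Dvir and Lovett \cite{DL}. Norm forms, which make this possible, were used against collinear configurations by Yekhanin and Dumer \cite{YD} in coding theory.

The construction for Theorem~\ref{thm:order} works over every finite field. It gives $q^{d-1}$ points of $\AG(d,q)$ with at most $k$ on a line whenever $d\le k(k+1)/2$. For comparison, Lin and Wolf \cite{LW} constructed such sets of size about $q^{d-2}$ for $d=2k+2$. We show in Proposition~\ref{prop:limit} that no hypersurface of degree $k$ works in a larger dimension than ours.

\paragraph{Outline of the paper}
Section~\ref{sec:prelim} fixes notation, recalls the earlier algebraic constructions and lists the standard results we use. Section~\ref{sec:norm} proves Theorems~\ref{thm:order} and \ref{thm:small}(a). In Section~\ref{sec:spheres} we describe the construction from random spheres and deduce Theorems~\ref{thm:free} and \ref{thm:asymp}; the counting it needs is carried out in Section~\ref{sec:count}. Section~\ref{sec:small} proves Theorem~\ref{thm:small}(b), and Section~\ref{sec:conclusion} lists open problems.

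\section{Preliminaries}\label{sec:prelim}

We write $|x|$ for the Euclidean norm and $\|x\|_\infty$ for the maximum norm. Logarithms are natural. Constants in asymptotic notation may depend on the parameters that are declared fixed. An integer vector substituted into a polynomial over $\F_p$ is reduced modulo $p$.

\subsection{Grids and secants}

A \emph{secant} is a line that contains at least two points of $\cG$. The next observation follows from the convexity of the cube.

\begin{observation}\label{obs:secant}
The grid points of a secant are $x,x+v,\dots,x+(s-1)v$, where $2\le s\le n$ and $v\in\Z^d$ is a primitive vector with $0<\|v\|_\infty<n$.
\end{observation}

We call $v$ a \emph{direction vector} of the secant.

\subsection{The constructions of P\'or and Wood and of Brass and Knauer}

\begin{definition}[Admissible polynomial]
Let $p\ge n$ be a prime. A polynomial $F\in\F_p[X_1,\dots,X_d]$ is \emph{$r$-admissible} if, for all $x,v\in\Z^d$ with $0<\|v\|_\infty<n$, the polynomial $F(x+Tv)\in\F_p[T]$ has degree at least $1$ and at most $r$.
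\end{definition}

\begin{lemma}[Union of level sets]\label{lem:level}
If an $r$-admissible polynomial over $\F_p$ exists and $r\le k\le n$, then
\[
f_k(n,d)\ge\lfloor k/r\rfloor\, n^d/p.
\]
\end{lemma}

\begin{proof}
Let $F$ be such a polynomial, and let $W$ be a uniformly random subset of $\F_p$ of size $\lfloor k/r\rfloor$. The set $\{x\in\cG:F(x)\in W\}$ has expected size $\lfloor k/r\rfloor n^d/p$.

Take a secant as in Observation~\ref{obs:secant}. The parameters $0,\dots,s-1$ of its grid points are distinct modulo $p$. For each $c\in W$, the polynomial $F(x+Tv)-c$ is nonconstant and has at most $r$ roots. Hence the secant contains at most $r|W|\le k$ points of the set.
\end{proof}

The polynomial $X_1+X_2^2+\dots+X_d^d$ is $d$-admissible, which gives Theorem~\ref{thm:oldtight}(b). For $p\equiv3\pmod4$, the polynomial $X_1+X_2^2+X_3^2$ is $2$-admissible, which gives Theorem~\ref{thm:oldtight}(a).

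\subsection{Standard tools}\label{sec:tools}

We use the following facts. For (F1)--(F3) see \cite{LN,Serre}, for (F4) see \cite{Cassels}, and for (F5) see \cite{JLR}.

\begin{enumerate}[label=(F\arabic*)]
\item \emph{Norm forms.} Identify $\F_{q^j}$ with $\F_q^j$ by choosing a basis. The field norm $N_j\colon\F_q^j\to\F_q$ is a homogeneous polynomial of degree $j$ over $\F_q$, and $N_j(y)\ne0$ for every nonzero $y\in\F_q^j$.

\item \emph{Chevalley's theorem.} If homogeneous polynomials of positive degree in $d$ variables over $\F_q$ have degrees summing to less than $d$, then they have a common nonzero root in $\F_q^d$.

\item \emph{Quadratic forms.} Let $p$ be an odd prime, and take a nondegenerate quadratic form on $\F_p^j$ with $j\ge2$. It has a totally isotropic subspace of every dimension up to $(j-2)/2$. It takes each nonzero value at least $p^{j-1}/2$ and at most $2p^{j-1}$ times. By Witt's theorem, its orthogonal group is transitive on the vectors where it takes a given nonzero value.

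\item \emph{Minkowski's second theorem.} A lattice $L\subset\R^d$ of full rank contains linearly independent vectors $b_1,\dots,b_d$ with $\prod_i|b_i|\le C_d\det L$, where $C_d$ depends only on $d$.

\item \emph{Chernoff's inequality.} If $Y$ is a sum of independent random variables with values in $[0,1]$ and $\EE Y\le\mu$, then $\PP(Y\ge\mu+\lambda)\le\exp\big(-\lambda^2/(2(\mu+\lambda))\big)$ for all $\lambda>0$.
\end{enumerate}

\section{Algebraic construction from norm forms}\label{sec:norm}

In the polynomial of Brass and Knauer, each degree accounts for one variable. A norm form allows the degree $j$ to account for $j$ variables.

\begin{construction}[Sum of norm forms]\label{con:norm}
Let $r\ge1$ and $D=r(r+1)/2$. Write the vectors of $\F_q^D$ as $y=(y_1,\dots,y_r)$ with $y_j\in\F_q^j$, and put
\[
\Phi_r(y)\coloneqq N_1(y_1)+N_2(y_2)+\dots+N_r(y_r).
\]
\end{construction}

\begin{lemma}\label{lem:norm}
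Let $y,v\in\F_q^D$ with $v\ne0$, and let $j$ be the largest index with $v_j\ne0$. Then $\Phi_r(y+Tv)$ has degree exactly $j$ in $T$.
\end{lemma}

\begin{proof}
For $i>j$ the term $N_i(y_i+Tv_i)$ is constant, and for $i<j$ it has degree at most $i$. The remaining term has degree at most $j$. Its coefficient of $T^j$ is $N_j(v_j)$, which is nonzero by (F1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
By Bertrand's postulate there is a prime $p$ with $n\le p\le2n$. As $d\le D$, there is an injective linear map $\iota\colon\F_p^d\to\F_p^D$. A vector $v$ with $0<\|v\|_\infty<n$ is nonzero modulo $p$, so $\iota(v)\ne0$. By Lemma~\ref{lem:norm}, the polynomial $\Phi_r\circ\iota$ is $r$-admissible. Lemma~\ref{lem:level} now gives $f_k(n,d)\ge\frac12\lfloor k/r\rfloor n^{d-1}$. The first assertion follows from the case $r=k$ and \eqref{eq:trivial}.
\end{proof}

In higher dimensions we replace $\iota$ by a random projection and use a larger prime.

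\begin{proof}[Proof of Theorem~\ref{thm:small}(a)]
Choose a prime $p$ with $(2n)^{d/K}\le p\le4(2n)^{d/K}$, and note that $p\ge n$. Let $\pi\colon\F_p^d\to\F_p^K$ be a uniformly random linear map. There are fewer than $(2n)^d$ vectors $v\in\Z^d$ with $0<\|v\|_\infty<n$, and each satisfies $\pi(v)=0$ with probability $p^{-K}\le(2n)^{-d}$. Hence some $\pi$ vanishes at none of them. For this $\pi$, the polynomial $\Phi_k\circ\pi$ is $k$-admissible by Lemma~\ref{lem:norm}. So $f_k(n,d)\ge n^d/p=\Omega(n^{d-d/K})$.
\end{proof}

The range in Theorem~\ref{thm:order} is the largest that a hypersurface of degree $k$ over a field of order about $n$ can give without further deletions.

\begin{proposition}\label{prop:limit}
Let $q$ be a prime power and $k\ge1$.
\begin{enumerate}[label=(\alph*)]
\item If $d\le k(k+1)/2$, then some hypersurface of degree at most $k$ in $\AG(d,q)$ has at least $q^{d-1}$ points and meets every line in at most $k$ points.
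\item If $d>k(k+1)/2$, then every hypersurface of degree at most $k$ in $\AG(d,q)$ contains a line through each of its points.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), take an injective linear map $\iota\colon\F_q^d\to\F_q^{k(k+1)/2}$ and the largest level set of $\Phi_k\circ\iota$, and apply Lemma~\ref{lem:norm}.

For (b), let $\deg F\le k$ and $F(x)=0$. Write $F(x+Tv)=\sum_{j=1}^kF_j(v)T^j$, where each $F_j$ is zero or homogeneous of degree $j$ in $v$. The degrees sum to at most $k(k+1)/2<d$. By (F2), some $v\ne0$ is a root of every $F_j$, and then $F$ vanishes on the line $x+\F_qv$.
\end{proof}

\section{Randomised algebraic construction for every dimension}\label{sec:spheres}

By Proposition~\ref{prop:limit}(b), a polynomial of bounded degree over $\F_p$ is constant on many lines once $d$ is large. Over the integers, $|x|^2$ is constant on no line, in any dimension. A single one of its level sets has only about $n^{d-2}$ grid points, so we take many of them.

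Put $N\coloneqq dn^2$. We call $|x|^2\in[N]$ the \emph{level} of the point $x\in\cG$, and for $W\subseteq[N]$ we write
\[
\cS(W)\coloneqq\{x\in\cG:|x|^2\in W\}.
\]
Along a secant with direction vector $v$ through $x\in\cG$, the levels are
\begin{equation}\label{eq:quad}
|x+tv|^2=at^2+bt+c,\qquad a=|v|^2\ge1,\quad b=2x\cdot v,\quad c=|x|^2.
\end{equation}
In particular, each level occurs at most twice on a secant. We call a secant \emph{symmetric} if two of its grid points have the same level.

\begin{definition}[Obstacles]\label{def:obstacle}
Let $k\ge4$ and $m\coloneqq\lfloor k/2\rfloor$.
\begin{itemize}
\item An \emph{obstacle of type A} is a set of $k+1$ distinct levels that all occur on one secant.
\item An \emph{obstacle of type B} is a set of $m+1$ distinct levels that all occur on one symmetric secant.
\end{itemize}
For $w\in[N]$, let $A(w)$ and $B(w)$ be the numbers of obstacles of types A and B that contain $w$.
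\end{definition}

Obstacles are subsets of $[N]$. Each is counted once, however many secants give rise to it.

\begin{construction}[Random union of spheres]\label{con:spheres}
Let $0<\delta\le1$. Form $W\subseteq[N]$ by including each element independently with probability $\delta$. Let $R$ be the union of all obstacles contained in $W$. Our set is $\cP_k(W)\coloneqq\cS(W\setminus R)$.
\end{construction}

\begin{lemma}[Construction size]\label{lem:size}
The set $\cP_k(W)$ is always a no-$(k+1)$-in-line set, and
\[
\EE|\cP_k(W)|\ge\delta n^d\Big(1-\max_{w\in[N]}\big(A(w)\delta^k+B(w)\delta^m\big)\Big).
\]
\end{lemma}

\begin{proof}
By construction, $W\setminus R$ contains no obstacle. Suppose that $\cP_k(W)$ has $k+1$ points on a secant. If their levels are distinct, these levels form an obstacle of type A. Otherwise the secant is symmetric, and the points have at least $\lceil(k+1)/2\rceil=m+1$ distinct levels, which include an obstacle of type B. Both cases are impossible.

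Now let $x\in\cG$ have level $w$. Given that $w\in W$, an obstacle $O\ni w$ lies in $W$ with probability $\delta^{|O|-1}$. The union bound gives
\[
\PP\big(x\in\cP_k(W)\big)\ge\delta\big(1-A(w)\delta^k-B(w)\delta^m\big),
\]
and we sum over $x\in\cG$.
\end{proof}

We need the following estimates, in which the exponent of $n$ does not depend on $d$. They are proved in Section~\ref{sec:count}.

\begin{proposition}[Number of obstacles]\label{prop:key}
For all $d\ge2$, $n\ge k\ge4$ and $w\in[N]$, we have
\[
A(w)\le\frac{5k\,2^k}{k!}\,d^2n^{k+1}\qquad\text{and}\qquad B(w)\le\frac{2(m+1)2^m}{m!}\,dn^{m+1}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Apply Construction~\ref{con:spheres} with
\[
\delta\coloneqq\frac{m}{30n}\,(dn)^{-1/m},
\]
which is less than $1$ because $m\le n$. We use Proposition~\ref{prop:key} and the inequality $j^j/j!\le e^j$. Since $m\ge2$,
\[
B(w)\delta^m\le2(m+1)\frac{(m/15)^m}{m!}\le2(m+1)\Big(\frac e{15}\Big)^m\le6\Big(\frac e{15}\Big)^2<\frac14.
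\]
Since $k\ge2m$, we have $d^2n\,(dn)^{-k/m}\le1$, and therefore
\[
A(w)\delta^k\le5k\,\frac{(k/30)^k}{k!}\le5k\Big(\frac e{30}\Big)^k\le20\Big(\frac e{30}\Big)^4<\frac14.
\]
By Lemma~\ref{lem:size}, some outcome has at least $\frac12\delta n^d=\frac m{60}n^{d-1}(dn)^{-1/m}$ points. As $m\ge2k/5$ for $k\ge4$, the lower bound follows. The upper bound is \eqref{eq:trivial}.
\end{proof}

When $k$ is logarithmically large, no deletion is needed.

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Choose $W$ as in Construction~\ref{con:spheres} with $\delta\coloneqq(1-\varepsilon/2)k/n$. Let $\ell$ be a secant. Each level occurs at most twice on $\ell$, so $Y=\frac12|\ell\cap\cS(W)|$ is a sum of independent random variables with values in $[0,1]$, one for each level. Its mean is at most $(1-\varepsilon/2)k/2$. By (F5) with $\lambda=\varepsilon k/4$,
\[
\PP\big(|\ell\cap\cS(W)|\ge k\big)\le\exp(-\varepsilon^2k/16)\le(dn)^{-10}.
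\]
This event depends on $\ell$ only through the numbers $s,a,b,c$ of Observation~\ref{obs:secant} and \eqref{eq:quad}. They satisfy $s\le n$, $a,c\in[N]$ and $|b|\le2N$. So there are at most $5nN^3\le5(dn)^7$ distinct events.

Let $E$ be the event that none of them occurs. On $E$, the set $\cS(W)$ is a no-$(k+1)$-in-line set, and $E$ fails with probability at most $5(dn)^{-3}\le1/(2n)$. Since $\varepsilon k\ge1$,
\[
\EE\big(|\cS(W)|\,\mathbf 1_E\big)\ge\delta n^d-\tfrac12n^{d-1}\ge(1-\varepsilon)kn^{d-1}.
\]
Hence some outcome in $E$ has the required size.
\end{proof}

\section{Counting the obstacles: proof of Proposition~\ref{prop:key}}\label{sec:count}

Fix $w\in[N]$. For each type, we describe an obstacle containing $w$ by a few integers and count the possible descriptions. We use that two points of the cube $[1,n]^d\subset\R^d$ are at distance at most $\sqrt N$, and that each of its points has norm at most $\sqrt N$.

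\subsection{Step 1: Obstacles of type A}

An obstacle of type A containing $w$ is the set of levels of grid points $x,x+t_1v,\dots,x+t_kv$. Here $|x|^2=w$, the vector $v\in\Z^d$ is nonzero, and $t_1,\dots,t_k$ are distinct nonzero integers. By \eqref{eq:quad}, the obstacle equals
\[
\{w\}\cup\{w+bt_i+at_i^2:1\le i\le k\}.
\]
So it is determined by $a$, $b$ and the set $\{t_1,\dots,t_k\}$.

Put $\tau\coloneqq\max_i|t_i|$. Then $1\le\tau<n$ and $\tau|v|\le\sqrt N$. For a given $\tau$, the choices are bounded as follows.
\begin{itemize}
\item The set $\{t_1,\dots,t_k\}$ contains $\tau$ or $-\tau$, so there are at most $2(2\tau)^{k-1}/(k-1)!$ choices for it.
\item We have $1\le a\le N/\tau^2$, so there are at most $N/\tau^2$ choices for $a$.
\item We have $|b|\le2|x||v|\le2N/\tau$, so there are at most $4N/\tau+1\le5N/\tau$ choices for $b$.
\end{itemize}
Since $k\ge4$, summing over $\tau$ gives
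\[
A(w)\le\frac{5\cdot2^kN^2}{(k-1)!}\sum_{\tau=1}^{n}\tau^{k-4}\le\frac{5\cdot2^kN^2n^{k-3}}{(k-1)!}=\frac{5k\,2^k}{k!}\,d^2n^{k+1}.
\]

\subsection{Step 2: Obstacles of type B}

Let $\ell$ be a symmetric secant with direction vector $v$, and put $a=|v|^2$. Let $z\in[1,n]^d$ be the midpoint of two grid points of $\ell$ with the same level. Then $z\cdot v=0$. Every grid point of $\ell$ has the form $z\pm\frac u2v$ for an integer $u\ge0$, and its level is $|z|^2+au^2/4$.

An obstacle of type B that occurs on $\ell$ and contains $w$ therefore equals
\[
\Big\{w+\frac a4\,(u_i^2-u_0^2):0\le i\le m\Big\},
\]
where $u_0,\dots,u_m$ are distinct nonnegative integers. It is determined by $a$, the set $\{u_0,\dots,u_m\}$, and the choice of $u_0$ in this set.

Put $\tau\coloneqq\max_iu_i$. One of the points $z\pm\frac\tau2v$ lies in $\cG$, so $1\le\tau\le2n$ and $a\tau^2/4\le N$. For a given $\tau$, there are $\binom\tau m\le\tau^m/m!$ choices for the set, $m+1$ choices for $u_0$, and at most $4N/\tau^2$ choices for $a$. Since $m\ge2$,
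\[
B(w)\le\frac{4(m+1)N}{m!}\sum_{\tau=1}^{2n}\tau^{m-2}\le\frac{4(m+1)N(2n)^{m-1}}{m!}=\frac{2(m+1)2^m}{m!}\,dn^{m+1}.
\]
This completes the proof of Proposition~\ref{prop:key}.\qed

\section{A better construction for small \texorpdfstring{$k$}{k}}\label{sec:small}

Construction~\ref{con:spheres} does not apply to $k=3$, because two spheres can already put four points on a symmetric secant. To prove Theorem~\ref{thm:small}(b), we use norm forms and positive definiteness within a single congruence. The norm forms of degrees $3,\dots,k$ handle every direction outside a certain sublattice. On that sublattice, the quadratic term agrees with the squared Euclidean length divided by $p$.

Throughout this section $k$, $d$, $K$ and $h$ are as in Theorem~\ref{thm:small}(b), and $g\coloneqq(d-h)/2$. Note that $2\le h\le K-3=3+4+\dots+k$, and that $g$ is an integer with $1\le g\le(d-2)/2$. We equip $\F_p^d$ with the standard scalar product.

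The first lemma uses the classical averaging over sublattices defined by congruences, as in Rogers' proof of the Minkowski--Hlawka theorem \cite{Rogers}.

\begin{lemma}[A random lattice]\label{lem:lattice}
There is $C=C(d)\geq 1$ with the following property. For every odd prime $p$, there is a totally isotropic subspace $U\le\F_p^d$ of dimension $g$ such that the lattice
\[
L\coloneqq\{y\in\Z^d: y\bmod p\in U^\perp\}
\]
contains $d$ linearly independent vectors of length at most $Cp^{g/d}$.
\end{lemma}

\begin{proof}
By (F3), there is a totally isotropic subspace $U_0$ of dimension $g$. Let $U=\sigma U_0$, where $\sigma$ is a uniformly random element of the orthogonal group.

Let $y\in\Z^d$ satisfy $0<|y|^2<p$, and put $\nu=|y|^2\bmod p$. By (F3), the vector $\sigma^{-1}y$ is uniform on $\{z\in\F_p^d:z\cdot z=\nu\}$, a set of at least $p^{d-1}/2$ elements. The scalar product induces a nondegenerate form on $U_0^\perp/U_0$, which has dimension $h$. So at most $p^g\cdot2p^{h-1}$ elements of this set lie in $U_0^\perp$, and
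\[
\PP(y\in L)\le4p^{g+h-d}=4p^{-g}.
\]

Put $\rho\coloneqq p^{g/d}/6$, so that $\rho^2<p$. At most $(3\rho)^d=2^{-d}p^g$ nonzero integer vectors have length at most $\rho$. The expected number of them in $L$ is at most $4\cdot2^{-d}<1$, so we can fix $U$ for which there are none.

We have $\det L=p^g$. The vectors $b_i$ given by (F4) all have length greater than $\rho$, and hence each has length at most $C_dp^g/\rho^{d-1}=6^{d-1}C_dp^{g/d}$.
\end{proof}

Fix $U$ and $L$ as in the lemma, and let $\Lambda\coloneqq\{y\in\Z^d:y\bmod p\in U\}$. Then $pL\subseteq\Lambda\subseteq L$ and $L/\Lambda\cong U^\perp/U\cong\F_p^h$.

For $y,y'\in\Lambda$, the number $(y\cdot y')/p$ is an integer, because $U$ is totally isotropic. If $y=pz$ with $z\in L$, this integer is $z\cdot y'$, which is divisible by $p$. Thus $(y\cdot y')/p\bmod p$ is a well-defined symmetric bilinear form on the subspace $\Lambda/pL$ of $L/pL$.

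\begin{construction}[Norm forms and a definite form]\label{con:mixed}
Extend this form to a symmetric bilinear form $\beta$ on $L/pL$. Choose a linear map
\[
\pi=(\pi_3,\dots,\pi_k)\colon L/pL\to\F_p^3\oplus\dots\oplus\F_p^k
\]
with kernel $\Lambda/pL$, which is possible since $h\le3+\dots+k$. Put
\[
\Psi(y)\coloneqq\beta(y,y)+\sum_{j=3}^kN_j\big(\pi_j(y)\big).
\]
\end{construction}

\begin{lemma}\label{lem:mixed}
If $y,u\in L$ and $0<|u|<p$, then $\Psi(y+Tu)\in\F_p[T]$ has degree at least $2$ and at most $k$.
\end{lemma}

\begin{proof}
Suppose first that $u\notin\Lambda$, and let $j\ge3$ be the largest index with $\pi_j(u)\ne0$. As in Lemma~\ref{lem:norm}, the sum of the norm forms has degree exactly $j$ in $T$. The term involving $\beta$ has degree at most $2$, so the total degree is $j$.

Now suppose that $u\in\Lambda$. Then all the norm forms are constant along the line, and the coefficient of $T^2$ is $|u|^2/p\bmod p$. The integer $|u|^2/p$ lies strictly between $0$ and $p$, so this coefficient is nonzero.
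\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}(b)]
Let $C$ be as in Lemma~\ref{lem:lattice}. Put $M\coloneqq(Cdn)^{d/(d-g)}$, and choose a prime $p$ with $M\le p\le4M$. Then $p$ is odd and $p\ge n$. Let $b_1,\dots,b_d\in L$ be the vectors given by the lemma, and define the injective linear map $\varphi\colon\Z^d\to L$ by $\varphi(x)=\sum_ix_ib_i$.

If $0<\|v\|_\infty<n$, then
\[
0<|\varphi(v)|<Cdn\,p^{g/d}\le p.
\]
By Lemma~\ref{lem:mixed}, the polynomial $\Psi\circ\varphi$ is $k$-admissible. Since $d/(d-g)=2d/(d+h)$, Lemma~\ref{lem:level} gives $f_k(n,d)\ge n^d/p=\Omega(n^{d-2d/(d+h)})$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have determined the order of magnitude of $f_k(n,d)$ for $d\le k(k+1)/2$. For larger $d$ and $k\ge4$, a gap of at most $1/\lfloor k/2\rfloor$ remains in the exponent. Proposition~\ref{prop:limit} raises the question whether $f_k(n,d)=o(n^{d-1})$ as soon as $d>k(k+1)/2$. This looks difficult. A cap in $\AG(4,p)$ gives a no-three-in-line subset of $[p]^4$, so the case $k=2$ would imply that such caps have $o(p^3)$ points, which as far as we know is open.

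For $k\ge4$, the exponent is at least $d-3/2$ in every dimension. For $k\in\{2,3\}$, all the lower bounds above have exponent $d-2+O(1/d)$. Is there an absolute constant $c>0$ such that $f_3(n,d)=\Omega(n^{d-2+c})$ for every fixed $d$? The same question for $k=2$ is a weak form of the problem of P\'or and Wood \cite{PW}, which remains open for all $d\ge4$.

Finally, for fixed $k$ and $d$ with $\sqrt{2d}\le k\le d$, Theorem~\ref{thm:order} and \eqref{eq:trivial} differ by a factor of order $\sqrt d$. We do not know which of them is closer to the truth.

\end{document}
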